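\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The invariants of quadratic rational maps on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silverman proved that the moduli space $\M_d$ of rational maps of degree $d$
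on $\PP^1$ is an affine integral scheme over $\ZZ$, that
$\M_2\cong\Aff^2_\ZZ$, and that the stable completion of $\M_2$ is
$\PP^2_\ZZ$. We give a short proof. Existence comes from geometric invariant
theory, as before. The two isomorphisms are obtained together from an
elementary computation of a ring of invariants over $\ZZ$: an invariant is
evaluated on one family of degenerate maps, corrected so as to vanish there,
and divided by the resultant. The computation needs no normal forms for
quadratic maps, no valuative criterion, and no work in positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Notation and statement of results}

Fix an integer $d\ge2$, and consider pairs $\phi=(F_a,F_b)$ of binary forms
\[
  F_a=\sum_{i=0}^d a_iX^{d-i}Y^i,\qquad F_b=\sum_{i=0}^d b_iX^{d-i}Y^i .
\]
We follow the notation of \cite{Sil} and put
\[
  A_d=\ZZ[a_0,\dots,a_d,b_0,\dots,b_d],\qquad \rho=\Res(F_a,F_b)\in A_d .
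\]
A pair with coefficients in a field defines a map $\PP^1\to\PP^1$ of degree
$d$ exactly when $\rho\ne0$.

\begin{definition}
We write $\Rat_d$ for the open subscheme $\{\rho\ne0\}$ of
$\PP^{2d+1}=\Proj A_d$. It is the spectrum of $A_d[\rho^{-1}]_{(0)}$, the
degree zero part of $A_d[\rho^{-1}]$.
\end{definition}

Viewing a pair as a polynomial self-map of $\Aff^2$, we let $\SL_2$ act
linearly on pairs by $\phi^f=f^{-1}\circ\phi\circ f$. The matrix
$\operatorname{diag}(s,s^{-1})$ multiplies each coordinate by a power of $s$,
whose exponent is the \emph{weight} of that coordinate:
\begin{equation}\label{weights}
  \operatorname{wt}(a_i)=d-1-2i,\qquad \operatorname{wt}(b_i)=d+1-2i .
\end{equation}

\begin{definition}
An \emph{invariant} is an element of the graded ring $A_d^{\SL_2}$ of
polynomials fixed by the group scheme $\SL_2$ over $\ZZ$.
\end{definition}

The ring $\ZZ[\SL_2]\otimes A_d$ embeds in the domain
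$\CC[\SL_2]\otimes A_d$. Hence $I\in A_d$ is an invariant as soon as
$I(\phi^f)=I(\phi)$ for all complex $\phi$ and $f$. In particular, if a
quotient of two invariants lies in $A_d$, then it is an invariant. The
resultant $\rho$ is an invariant of degree $2d$.

Our purpose is to give a simple proof of the next two theorems, which are due
to Silverman \cite[\S1]{Sil}. The first supplies the moduli spaces. The stable
and semi-stable loci that appear in it are recalled in section~2.

\begin{theorem}\label{exist}
\textup{(a)} The scheme $\Rat_d$ has a geometric quotient $\M_d$ by $\SL_2$
over $\ZZ$, namely
\[
  \M_d=\Spec\bigl(A_d[\rho^{-1}]_{(0)}\bigr)^{\SL_2}.
\]

\textup{(b)} We have $\Rat_d\subset(\PP^{2d+1})^s\subset(\PP^{2d+1})^{ss}$.
The stable locus has a geometric quotient $\M_d^s$, and the semi-stable locus
has the categorical quotient $\M_d^{ss}=\Proj A_d^{\SL_2}$, which is proper
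over $\ZZ$. The inclusions $\M_d\subset\M_d^s\subset\M_d^{ss}$ are open and
dense, and all three schemes are integral, normal and of finite type over
$\ZZ$.

\textup{(c)} The loci $(\PP^{2d+1})^s$ and $(\PP^{2d+1})^{ss}$ are equal for
even $d$ and distinct for odd $d$.
\end{theorem}

A map $\phi$ of degree $d$ over an algebraically closed field has $d+1$ fixed
points $\xi$, counted with multiplicity. By the chain rule, their multipliers
$\phi'(\xi)$ are unchanged by conjugation. So are the quantities
$\sigma_i(\phi)$ defined by
\[
  \prod_{\phi(\xi)=\xi}\bigl(T+\phi'(\xi)\bigr)
  =\sum_{i=0}^{d+1}\sigma_i(\phi)\,T^{d+1-i}.
\]
We will see in section~3 that $\sigma_i=\tau_i/\rho$ for an invariant $\tau_i$
of degree $2d$. Thus $\sigma_i$ is a regular function on $\M_d$. The second
theorem identifies the moduli spaces in degree two.

\begin{theorem}\label{main}
The morphism $(\sigma_1,\sigma_2):\M_2\to\Aff^2_\ZZ$ is an isomorphism of
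schemes over $\ZZ$. It is the restriction of an isomorphism
\[
  [\rho,\tau_1,\tau_2]:\M_2^s=\M_2^{ss}\xrightarrow{\ \sim\ }\PP^2_\ZZ .
\]
\end{theorem}

\begin{corollary}\label{cor}
The $\SL_2$-invariant regular functions on $\Rat_2$ are the polynomials in
$\sigma_1$ and $\sigma_2$ with integer coefficients.
\end{corollary}

We will read these off from the following statement about polynomials, whose
proof does not use geometric invariant theory.

\begin{theorem}\label{ring}
Let $d=2$. Every homogeneous invariant of degree $4n$ is equal to
$G(\rho,\tau_1,\tau_2)$ for a unique form $G\in\ZZ[x_0,x_1,x_2]$ of degree~$n$.
\end{theorem}

The idea is that a quadratic pair with $\rho=0$ is a linear form times a
$2\times2$ matrix. On such pairs the problem reduces to one about the trace
and determinant of the matrix, and there $\tau_1$ and $\tau_2$ visibly
suffice. Induction on the degree does the rest.

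\begin{remark}
The coordinates $\sigma_1,\sigma_2$ are due to Milnor \cite{Mil}, who proved
that $\M_2(\CC)\cong\CC^2$. Over $\ZZ$, Silverman \cite[\S5]{Sil} uses normal
forms in all characteristics to show that $(\sigma_1,\sigma_2)$ is bijective
on geometric points. He then shows that it is proper, by the valuative
criterion, hence finite, and hence an isomorphism by normality. The completion
takes a second argument \cite[\S6]{Sil}, which classifies the boundary orbits
and extends the map by lifting points over Henselian valuation rings. Section~4
below replaces both arguments. For Theorem~\ref{exist} we claim no novelty. It
rests on the theorems of Mumford and Seshadri that are also used in
\cite{Sil}, and these are the only deep results that we quote.
\end{remark}

\begin{remark}
The closest earlier approach known to us is that of West \cite{West}, in
characteristic zero. He splits a quadratic pair into a cubic form and a linear
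form and appeals to the classical generators and relation for their joint
invariants, so Theorem~\ref{ring} is essentially classical over $\QQ$. That
splitting involves division by $3$, and generators over $\QQ$ need not
generate over $\ZZ$. We use neither the splitting nor the classical list. Our
induction is borrowed from the standard determination of the ring of modular
forms \cite[VII, \S3]{Ser}, with $\rho$ in the role of the cusp form $\Delta$.
Restricting invariants to a slice is also an old device; see \cite{Alp} for
applications over $\ZZ$.
\end{remark}

\section{The quotients $\M_d$, $\M_d^s$ and $\M_d^{ss}$}

In this section we state what we need from geometric invariant theory and
deduce Theorem~\ref{exist}, along the lines of \cite[\S2]{Sil} and
\cite[\S2]{Levy}.

Let $\SL_2$ act linearly over $\ZZ$ on $\Aff^{N+1}=\Spec A$, where
$A=\ZZ[x_0,\dots,x_N]$ and each coordinate $x_i$ has a weight for the diagonal
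torus. A geometric point of $\PP^N$, represented by a vector $v$, is
\emph{semi-stable} if $0$ is not in the closure of the orbit of $v$. It is
\emph{stable} if this orbit is closed and has dimension three.

\begin{theorem}[Mumford, Seshadri]\label{git}
\textup{(a)} The ring $A^{\SL_2}$ is finitely generated over $\ZZ$. The stable
and semi-stable points are the geometric points of invariant open subschemes
$(\PP^N)^s\subset(\PP^N)^{ss}$ of $\PP^N_\ZZ$. The inclusion
$A^{\SL_2}\subset A$ induces a surjective morphism
\[
  \pi:(\PP^N)^{ss}\longrightarrow\Proj A^{\SL_2},
\]
which is a categorical quotient. The stable locus is the inverse image of an
open subscheme, over which $\pi$ is a geometric quotient.

\textup{(b)} A geometric point fails to be stable \textup(respectively,
semi-stable\textup) if and only if its orbit contains a point at which all
coordinates of positive \textup(respectively, non-negative\textup) weight
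vanish.
\end{theorem}

Part (a) is Seshadri's extension \cite{Ses} of Mumford's construction to a
general base; see also \cite[Chapter~1 and Appendix~1.G]{MF}. Part (b) is the
numerical criterion \cite[Theorem~2.1]{MF}, written out for $\SL_2$.

\begin{proof}[Proof of Theorem \ref{exist}]
(a,b) Theorem~\ref{git}(a) provides $\M_d^{ss}=\Proj A_d^{\SL_2}$ and its open
subscheme $\M_d^s$. The ring $A_d^{\SL_2}$ is a finitely generated domain with
degree zero part $\ZZ$. It is normal, being the intersection of $A_d$ with
its own fraction field. So $\M_d^{ss}$ is integral, normal and projective over
$\ZZ$, and its non-empty open subschemes are dense, integral, normal and of
finite type.

By \eqref{weights}, $a_0$ and $b_0$ have positive weight, and $a_0=b_0=0$
forces $\rho=0$. Hence $\Rat_d$ lies in the stable locus, by
Theorem~\ref{git}(b). Let $\M_d$ be the affine open subscheme $\{\rho\ne0\}$
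of $\M_d^{ss}$. Then $\pi^{-1}(\M_d)=\Rat_d$. Since $\pi$ is surjective,
$\M_d\subset\M_d^s$, and so $\Rat_d\to\M_d$ is a geometric quotient. The
coordinate ring of $\M_d$ is as stated, because $I/\rho^n$ is invariant
exactly when $I$ is.

(c) If $d$ is even, then no coordinate has weight zero, and the two conditions
in Theorem~\ref{git}(b) agree. If $d=2m-1$, the pair $(X^mY^{m-1},0)$ has its
only non-zero coordinate in weight zero, so it is not stable. Its fixed point
form $YF_a-XF_b$ is $(XY)^m$, and conjugation changes this form by a linear
substitution. If the pair were not semi-stable, then by Theorem~\ref{git}(b)
some conjugate would have fixed point form divisible by $Y^{m+1}$, which is
impossible.
\end{proof}

\section{Fixed points, multipliers and the invariants $\tau_i$}

In this section we obtain all of the $\tau_i$ from a single resultant.
Resultant formulas for multipliers are well known; compare \cite[\S6]{Got}.
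Write $P(z)=F_a(z,1)$ and $Q(z)=F_b(z,1)$, and set
\[
  H=zQ-P,\qquad K=TQ+P'-zQ' .
\]

\begin{proposition}\label{tau}
There are homogeneous invariants $\tau_0=\rho,\tau_1,\dots,\tau_{d+1}$ of
degree $2d$ with the following properties over every algebraically closed
field.

\textup{(a)} For every pair with $b_0\ne0$, whether or not $\rho$ vanishes,
\begin{equation}\label{product}
  \sum_{i=0}^{d+1}\tau_i\,T^{d+1-i}=b_0^{d-1}\prod_{H(\xi)=0}K(\xi),
\end{equation}
the roots being taken with multiplicity.

\textup{(b)} For every pair with $\rho\ne0$, we have $\sigma_i=\tau_i/\rho$.
\end{proposition}

\begin{proof}
As polynomials in $z$, $H$ and $K$ have degrees $d+1$ and $d$ and leading
coefficients $b_0$ and $(T-d)b_0$. So the first column of their Sylvester
matrix is divisible by $b_0$. This matrix has size $2d+1$, its entries are
linear forms in $(a,b)$, and $T$ occurs linearly in $d+1$ of its rows. We may
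therefore define forms $\tau_i\in A_d$ of degree $2d$ by
\[
  \Res(H,K)=b_0\sum_{i=0}^{d+1}\tau_i\,T^{d+1-i}.
\]
Then (a) is the product formula for the resultant. Comparing coefficients of
$T^{d+1}$, and using the product formula over the roots $\eta$ of $Q$, gives
\[
  b_0\tau_0=\Res(H,Q)=b_0^{d+1}\prod_\eta\bigl(-P(\eta)\bigr)=b_0\Res(P,Q),
\]
so $\tau_0=\rho$.

Suppose that $b_0\rho\ne0$. Then $\infty$ is not fixed by $\phi=P/Q$, and the
fixed points are the roots $\xi$ of $H$. At such a root $Q(\xi)\ne0$ and
$P(\xi)=\xi Q(\xi)$, so the quotient rule gives
$K(\xi)=Q(\xi)\bigl(T+\phi'(\xi)\bigr)$. Dividing \eqref{product} by its
leading coefficient $\rho$, we find $\tau_i=\rho\sigma_i$ for these pairs.

It follows that $\tau_i(\phi^f)=\tau_i(\phi)$ for $(\phi,f)$ in a dense open
subset of $\CC^{2d+2}\times\SL_2(\CC)$, so $\tau_i$ is an invariant. Finally,
over any algebraically closed field a map of degree $d$ has a conjugate that
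does not fix $\infty$. This conjugate has $b_0\ne0$, and (b) follows in
general.
\end{proof}

\section{The space $\M_2$ is $\Aff^2$ and its completion is $\PP^2$}

In this section $d=2$, so that
\[
  \rho=(a_0b_2-a_2b_0)^2-(a_0b_1-a_1b_0)(a_1b_2-a_2b_1).
\]
We prove Theorem~\ref{ring} by evaluating invariants on the family
\[
  \psi=\psi_{t,u}=X\cdot(Y,\;uX+tY).
\]
Its coordinates are $a_1=1$, $b_0=u$, $b_1=t$ and $a_0=a_2=b_2=0$, and clearly
$\rho(\psi)=0$. The first lemma describes the possible values
$I(\psi)\in\ZZ[t,u]$, and the second describes the invariants with value zero.

\begin{lemma}\label{image}
\textup{(a)} We have $\tau_1(\psi)=u$ and $\tau_2(\psi)=-t^2-2u$.

\textup{(b)} If $I$ is a homogeneous invariant of degree $4n$, then $I(\psi)$
is a form of degree $n$ in $\tau_1(\psi)$ and $\tau_2(\psi)$ with integer
coefficients.
\end{lemma}

\begin{proof}
(a) These are polynomial identities, so we may take $t,u\in\CC$ with $u\ne0$.
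Here $P=z$ and $Q=uz^2+tz$, so
\[
  H=z(Q-1),\qquad K=TQ+(1-Q)-uz^2 .
\]
The roots of $H$ are $0$ and the two roots $\xi_1,\xi_2$ of $Q-1$, and we have
$K(0)=1$ and $K(\xi_j)=T-u\xi_j^2$. Since $\xi_1+\xi_2=-t/u$ and
$\xi_1\xi_2=-1/u$, formula \eqref{product} reads
\[
  \sum_{i=0}^3\tau_i(\psi)\,T^{3-i}
  =u\,(T-u\xi_1^2)(T-u\xi_2^2)=uT^2-(t^2+2u)T+u .
\]

(b) Only the monomials $a_1^ib_0^jb_1^k$ of $I$ contribute to $I(\psi)$. Every
monomial of an invariant has weight zero, so by \eqref{weights}
\[
  -i+3j+k=0,\qquad i+j+k=4n .
\]
Adding these equations gives $k=2(n-j)$, so the monomial takes the value
$u^j(t^2)^{n-j}$. Now substitute $u=\tau_1(\psi)$ and
$t^2=-2\tau_1(\psi)-\tau_2(\psi)$.
\end{proof}

\begin{lemma}\label{kernel}
If a homogeneous invariant $I$ satisfies $I(\psi)=0$ in $\ZZ[t,u]$, then
$I=\rho J$ for an invariant $J$.
\end{lemma}

\begin{proof}
We first show that $I$ vanishes at every complex pair $\phi$ with
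$\rho(\phi)=0$. The two forms in such a pair have a common linear factor, so
$\phi=\ell\cdot L$ for a linear form $\ell:\CC^2\to\CC$ and a linear map
$L:\CC^2\to\CC^2$. As $I(\ell\cdot L)$ is a polynomial in $(\ell,L)$, it is
enough to treat the dense open set on which $\ell$ and $\ell\circ L$ are
linearly independent. There we can take $X=\ell$ and $Y=\ell\circ L$ as
coordinates on $\CC^2$. In these coordinates $L=(Y,\,uX+tY)$ for some
$t,u\in\CC$. In other words, $\phi$ is conjugate to $\psi_{t,u}$ under
$\mathrm{GL}_2(\CC)=\CC^*\cdot\SL_2(\CC)$. Conjugation by a scalar only
rescales a pair, and $I$ is homogeneous, so $I(\phi)=0$.

Setting $a_2=b_0=0$ turns $\rho$ into $a_0b_2(a_0b_2-a_1b_1)$. This form is
primitive and has no repeated factor over $\CC$, so the same holds for the
form $\rho$. By the Nullstellensatz, $\rho$ divides $I$ in $\CC[a,b]$. It
therefore does so in $\QQ[a,b]$, and by Gauss's lemma in $A_2$. The polynomial
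$J=I/\rho$ is a quotient of invariants, hence an invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
We use induction on $n$, the case $n=0$ being clear. Let $I$ be a homogeneous
invariant of degree $4n>0$. Lemma~\ref{image}(b) gives a form
$G_0\in\ZZ[x_1,x_2]$ of degree $n$ such that $I-G_0(\tau_1,\tau_2)$ vanishes
on $\psi$. By Lemma~\ref{kernel},
\[
  I=G_0(\tau_1,\tau_2)+\rho J
\]
with $J$ a homogeneous invariant of degree $4(n-1)$. The inductive hypothesis,
applied to $J$, gives the existence of $G$.

For uniqueness, suppose that $G(\rho,\tau_1,\tau_2)=0$. Evaluating on $\psi$
gives $G(0,u,-t^2-2u)=0$. Since $u$ and $-t^2-2u$ are algebraically
independent, $G=x_0G_1$ for a form $G_1$ of degree $n-1$. Then
$G_1(\rho,\tau_1,\tau_2)=0$, so $G_1=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The $\Proj$ of a graded ring is unchanged when we keep only the degrees
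divisible by $4$ \cite[Proposition~2.4.7]{EGA}. So Theorems~\ref{exist}
and~\ref{ring} give
\[
  \M_2^s=\M_2^{ss}=\Proj A_2^{\SL_2}
  \cong\Proj\ZZ[\rho,\tau_1,\tau_2]=\PP^2_\ZZ .
\]
Under this isomorphism the open subscheme $\M_2=\{\rho\ne0\}$ becomes the
standard affine chart
\[
  \Spec\ZZ[\tau_1/\rho,\;\tau_2/\rho]=\Spec\ZZ[\sigma_1,\sigma_2]=\Aff^2_\ZZ .
\]
This proves the theorem. The corollary follows on comparing coordinate rings
with Theorem~\ref{exist}(a).
\end{proof}

\begin{remark}
In the proof of Lemma~\ref{kernel} we have $t=\tr L$ and $u=-\det L$. If $L$
has eigenvalues $A$ and $B$, not both zero, then Lemma~\ref{image}(a) places
$\psi_{t,u}$ at the point $[0,AB,A^2+B^2]$ of $\PP^2$. This is the
parametrization of the line at infinity found in \cite[\S6]{Sil}. Our family
$\psi$ is the companion matrix version of the boundary family used there.
\end{remark}

\end{document}
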